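# A short proof of the Chen–Liao–Tan–Wang theorems on quasi vertex Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liao, Tan and Wang attach to a quasi vertex Lie algebra $\mathfrak g$ a family of Lie algebras $\mathfrak g^\zeta$ and a vertex algebra. For maximal $\mathfrak g$, they identify restricted $\mathfrak g$-modules with equivariant $\phi$-coordinated quasi modules for that vertex algebra. We give a short proof of both of their main theorems in full generality. We view the commutator of two generating functions as a difference-differential operator on test functions. Discarding its dilated terms gives a Lie conformal algebra, and no identities between structure constants are needed. The module correspondence then follows from the residue theorem and one identity for three fields. No result on quasi modules or $\phi$-coordinated modules is assumed.

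## 1. Introduction

We work over $\mathbb C$. Put $\mathcal O=\mathbb C[z^{\pm1}]$, $\delta(z)=\sum_{n\in\mathbb Z}z^n$ and $d_\zeta=z^\zeta\,d/dz$. For an operator $S$, put $S^{(i)}=S^i/i!$. The *dilation* of a series $u$ by $\alpha\in\mathbb C^\times$ is $u^\alpha(z)=u(\alpha z)$.

### 1.1 The theorems

A *quasi vertex Lie algebra* [CLTW2] consists of a Lie algebra $\mathfrak g$, an integer $\epsilon$, and a family $\mathcal A$ of series $a(z)=\sum_m a(m)z^{-m+\epsilon-1}$ whose coefficients span $\mathfrak g$. For $a,b\in\mathcal A$ one requires a finite expansion
$$[a(z),b(w)]=\sum_{\alpha,\beta\in\mathbb C^\times}\sum_{i,j\ge0}\Big((w^\epsilon\partial_w)^j(a_{(\alpha,\beta,i,j)}b)(\beta w)\Big)(w^\epsilon\partial_w)^{(i)}z^{\epsilon-1}\delta(\alpha w/z)\tag{1}$$
with $a_{(\alpha,\beta,i,j)}b\in\mathcal A$. Zero terms are omitted throughout. Let $\Gamma\subset\mathbb C^\times$ be the group generated by the $\alpha,\beta$ that occur. From now on $\alpha,\beta,\gamma$ range over $\Gamma$, the indices $i,j$ are nonnegative integers, and
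$$D=d_\epsilon,\qquad \chi(\alpha)=\alpha^{1-\epsilon},\qquad z_x=\phi_\epsilon(z,x)=e^{xD}z\in\mathcal O[[x]].$$

A *relation* is an identity in $\mathfrak g[[z^{\pm1}]]$ of the form
$$\sum_k c_kD^{n_k}(a_k^{\alpha_k})=0\qquad(\text{finite sum},\ c_k\in\mathbb C,\ a_k\in\mathcal A,\ \alpha_k\in\Gamma).\tag{2}$$
We call $\mathfrak g$ *maximal* if, as a vector space, it is presented by the generators $a(m)$ and the coefficients of all relations.

For $\zeta\in\mathbb Z$, let $\bar{\mathfrak g}^\zeta$ have basis $\bar a^{\alpha,\zeta}(m)$, where $a\in\mathcal A$, $\alpha\in\Gamma$ and $m\in\mathbb Z$. Put $\bar a^{\alpha,\zeta}(z)=\sum_m\bar a^{\alpha,\zeta}(m)z^{-m+\zeta-1}$, and define a multiplication by
$$[\bar a^{\alpha,\zeta}(z),\bar b^{\beta,\zeta}(w)]=\alpha^{\epsilon-1}\sum_{\gamma,i,j}\beta^{(i+j)(\epsilon-1)}\Big((w^\zeta\partial_w)^j\,\overline{a_{(\alpha/\beta,\gamma,i,j)}b}^{\,\gamma\beta,\zeta}(w)\Big)(w^\zeta\partial_w)^{(i)}z^{\zeta-1}\delta(w/z).\tag{3}$$
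Let $\bar{\mathfrak g}^\zeta_0$ be spanned by the coefficients of the series $\sum_kc_kd_\zeta^{n_k}\bar a_k^{\alpha_k,\zeta}(z)$, for all relations (2). Put $\mathfrak g^\zeta=\bar{\mathfrak g}^\zeta/\bar{\mathfrak g}^\zeta_0$, and drop the bars for images in this quotient.

**Theorem A** ([CLTW2, Theorem 1.2]).

(I) *The subspace $\bar{\mathfrak g}^\zeta_0$ is a two-sided ideal, and $\mathfrak g^\zeta$ is a Lie algebra.*

(II) *The formula*
$$[a^{\alpha,\epsilon}(m),b^{\beta,\epsilon}(n)]_\Gamma=\sum_\gamma\gamma^{-m+\epsilon-1}[a^{\alpha/\gamma,\epsilon}(m),b^{\beta,\epsilon}(n)]$$
*defines a multiplication on $\mathfrak g^\epsilon$. The span $\mathfrak g^\epsilon_\Gamma$ of the elements $\gamma^{-m+\epsilon-1}a^{\alpha/\gamma,\epsilon}(m)-a^{\alpha,\epsilon}(m)$ is a two-sided ideal for it, and $\mathfrak g^\epsilon[\Gamma]=\mathfrak g^\epsilon/\mathfrak g^\epsilon_\Gamma$ is a Lie algebra. The map*
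$$\varphi:\mathfrak g^\epsilon[\Gamma]\to\mathfrak g,\qquad a^{\alpha,\epsilon}(m)\mapsto\alpha^{-m+\epsilon-1}a(m),$$
*is a surjective homomorphism. It is injective if and only if $\mathfrak g$ is maximal.*

A *$(\Gamma,\epsilon)$-vertex algebra* is a vertex algebra $V$ with a representation $R$ of $\Gamma$ such that $R_\alpha\mathbf 1=\mathbf 1$ and $R_\alpha Y(v,x)R_\alpha^{-1}=Y(R_\alpha v,\chi(\alpha)x)$.

Call a nonzero polynomial *admissible* if its roots lie in $\Gamma$. A *$\Gamma$-equivariant $\phi_\epsilon$-coordinated quasi $V$-module*, or *equivariant quasi module* for short, is a vector space $W$ with a linear map $Y_W(\cdot,z):V\to\operatorname{Hom}(W,W((z)))$ satisfying the following conditions.

- $Y_W(\mathbf 1,z)=1_W$ and $Y_W(R_\alpha v,z)=Y_W(v,z/\alpha)$.
- For $u,v\in V$ there is an admissible $q$ such that $F=q(z_1/z_2)Y_W(u,z_1)Y_W(v,z_2)$ lies in $\operatorname{Hom}(W,W((z_1,z_2)))$ and $F(z_x,z)=q(z_x/z)\,Y_W(Y(u,x)v,z)$.

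Let $\mathfrak g^0_+$ be the subalgebra spanned by the $a^{\alpha,0}(m)$ with $m\ge0$. Put $V_{\mathfrak g^0}=U(\mathfrak g^0)\otimes_{U(\mathfrak g^0_+)}\mathbb C$, where $\mathbb C$ is the trivial module. Put $\mathbf 1=1\otimes1$ and $a^{\alpha,0}=a^{\alpha,0}(-1)\mathbf 1$.

**Theorem B** ([CLTW2, Theorem 1.4]).

(I) *There is a unique $(\Gamma,\epsilon)$-vertex algebra structure on $V_{\mathfrak g^0}$ with vacuum $\mathbf 1$ such that $Y(a^{\alpha,0},z)=a^{\alpha,0}(z)$ and $R_\gamma a^{\alpha,0}=a^{\alpha/\gamma,0}$.*

(II) *Let $W$ be a restricted $\mathfrak g$-module, meaning that $a(z)W\subset W((z))$ for all $a\in\mathcal A$. Then $W$ has a unique structure of equivariant quasi $V_{\mathfrak g^0}$-module with $Y_W(a^{\alpha,0},z)=a(\alpha z)$. Conversely, if $\mathfrak g$ is maximal, every equivariant quasi $V_{\mathfrak g^0}$-module is a restricted $\mathfrak g$-module with $a(z)=Y_W(a^{1,0},z)$.*

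### 1.2 Previous work and what is new

The only proof of these theorems that I know is the one in [CLTW2].

For Theorem A, that proof expands skew-symmetry and the Jacobi identity of $\mathfrak g$ in delta functions. This gives multiple-sum identities for the $a_{(\alpha,\beta,i,j)}b$. It repeats the expansions in $\mathfrak g^\zeta$ and compares the results. Further computations show that the relations form an ideal and are stable under the group actions.

For Theorem B(II), it quotes from [CLTW1] a commutator formula and a construction of vertex algebras from quasi-local fields. These rest on a Jacobi-type identity from [BLP], Li's construction of nonlocal vertex algebras [L4], and a result of [JKLT] that transfers commutation relations to those algebras. The paper [CLTW1] also proves a module correspondence for conformal algebras with a group action.

What is new here is the proof, which is simpler in two ways.

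1. **The structure-constant identities are eliminated.** We put a $\lambda$-bracket directly on a subspace $C\subset\mathfrak g[[z^{\pm1}]]$, where the relations (2) already hold. Each conformal axiom is the symbol of an evident identity in $\mathfrak g$. Every $\mathfrak g^\zeta$ is then a loop algebra of $C$, and the ideal in Theorem A(I) is the kernel of a homomorphism.

2. **The theory behind Theorem B(II) is bypassed.** We use no nonlocal vertex algebras, Jacobi-type identities or transfer results. The single identity (18) gives both closure and locality for an algebra of quasi-local fields. The commutator formula is the residue theorem in another coordinate.

Several ideas are borrowed. Passing from a bracket with dilations to its undilated part and a group action goes back to [GK] and, for pseudoalgebras, to [BDK]. The averaging construction in Theorem A(II) is Li's [L3]. The use of maximal sets of fields, and of homomorphisms into algebras of fields, is also Li's [L1, L2, L4]. The statements of Lemmas 3 and 4 and of Proposition 5 are known in essence from [L4, CLTW1]. All of these ingredients are proved below.

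### 1.3 Standard facts

We use the following background on ordinary vertex algebras.

**Vertex algebras** [K, LL]. A vertex algebra can be defined as a space $V$ with a vector $\mathbf 1$, an operator $T$, and a bilinear product $Y(u,x)v=\sum_nu_nv\,x^{-n-1}\in V((x))$ satisfying
$$Y(\mathbf 1,x)=\mathrm{id},\qquad Y(u,x)\mathbf 1=e^{xT}u,\qquad [T,Y(u,x)]=\partial_xY(u,x),$$
and locality: $(x-y)^k[Y(u,x),Y(v,y)]=0$ for some $k=k(u,v)$. Skew-symmetry $Y(u,x)v=e^{xT}Y(v,-x)u$ then holds, and $Y(u_nv,x)$ is determined by $Y(u,x)$ and $Y(v,x)$.

**Conformal algebras** [K]. A Lie conformal algebra is a $\mathbb C[\partial]$-module $C$ with a bilinear bracket $[u_\lambda v]=\sum_i\lambda^iu_iv/i!\in C[\lambda]$ such that
$$\begin{gathered}
[\partial u_\lambda v]=-\lambda[u_\lambda v],\qquad [u_\lambda\partial v]=(\partial+\lambda)[u_\lambda v],\qquad [u_\lambda v]=-[v_{-\lambda-\partial}u],\\
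[u_\lambda[v_\mu c]]-[v_\mu[u_\lambda c]]=[[u_\lambda v]_{\lambda+\mu}c].
\end{gathered}\tag{4}$$
Every vertex algebra is one, with $\partial=T$.

Let $\partial$ act on $\mathcal O$ as $-d_\zeta$. Then the *loop algebra* $L_\zeta=C\otimes_{\mathbb C[\partial]}\mathcal O$ is a Lie algebra under
$$[u\otimes f,v\otimes g]=\sum_iu_iv\otimes(d_\zeta^{(i)}f)\,g.\tag{5}$$
To see this, read $\lambda$ and $\mu$ as $d_\zeta$ acting on $f$ and on $g$ respectively. Then (5) is $[u_\lambda v]\otimes fg$, and $\partial+\lambda+\mu$ kills such expressions. The first two axioms in (4) make the bracket well defined. The third makes it skew, and the fourth gives the Jacobi identity.

**Enveloping vertex algebras** ([P]; see also [K, DLM]). Let $L_0^+$ be the image of $C\otimes\mathbb C[z]$ in $L_0$. Then $V(C)=U(L_0)\otimes_{U(L_0^+)}\mathbb C$ is a vertex algebra with vacuum $1\otimes1$. The map $u\mapsto(u\otimes z^{-1})\mathbf 1$ embeds $C$ as a generating conformal subalgebra, and $Y(u,x)=\sum_m(u\otimes z^m)x^{-m-1}$ for $u\in C$. Every conformal homomorphism from $C$ to a vertex algebra extends uniquely to a vertex algebra homomorphism on $V(C)$.

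## 2. The conformal algebra of $\mathfrak g$

For a vector space $E$, a series $u\in E[[z^{\pm1}]]$ and $f\in\mathcal O$, put
$$u[f]=\operatorname{Res}_z z^{-\epsilon}f(z)u(z)\in E.$$
These values determine $u$, and $a[z^m]=a(m)$. Checking on monomials gives
$$D(u^\alpha)=\chi(\alpha)(Du)^\alpha,\qquad (Du)[f]=-u[Df],\qquad \chi(\alpha)\,u^\alpha[f^\alpha]=u[f].\tag{6}$$

**Lemma 1.** *Let $K\in E[[t^{\pm1},z^{\pm1}]]$, and let $c_{\alpha,i}\in E[[z^{\pm1}]]$ be almost all zero. Suppose that*
$$\operatorname{Res}_t t^{-\epsilon}f(t)K(t,z)=\sum_{\alpha,i}D^i(f^\alpha)\,c_{\alpha,i}\qquad\text{for all }f\in\mathcal O.$$
*Then $q(t/z)K=0$ for some admissible $q$. If $K=0$, then all $c_{\alpha,i}=0$.*

*Proof.* By linearity, every Laurent polynomial $p(t,z)$ satisfies
$$\operatorname{Res}_t t^{-\epsilon}pK=\sum_{\alpha,i}\big((t^\epsilon\partial_t)^i\,p(\alpha t,z)\big)\big|_{t=z}\,c_{\alpha,i}.$$
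We may assume that some $c_{\beta,n}\ne0$. Choose one with $n$ maximal. Put $q(s)=\prod(s-\alpha)^{n+1}$, the product being over the $\alpha$ that occur.

For $p=t^mq(t/z)$ the right side vanishes for every $m\in\mathbb Z$, so $q(t/z)K=0$. For $p=q(t/z)/(t/z-\beta)$ the right side is a nonzero monomial times $c_{\beta,n}$, so $K\ne0$. ∎

Thus an operator $f\mapsto\sum D^i(f^\alpha)c_{\alpha,i}$ determines its coefficients. Define its **symbol** to be $\sum_i\lambda^ic_{1,i}$. In words: *discard the terms in which $f$ is dilated, and replace $D^if$ by $\lambda^i$.*

By two applications of Lemma 1, a bilinear operator
$$(f,g)\mapsto\sum D^i(f^\alpha)D^j(g^\beta)\,c_{\alpha,i,\beta,j}$$
also has a well-defined symbol, namely $\sum\lambda^i\mu^jc_{1,i,1,j}$.

Let $C\subset\mathfrak g[[z^{\pm1}]]$ be the span of all $D^n(a^\alpha)$ with $a\in\mathcal A$, $\alpha\in\Gamma$ and $n\ge0$. By (6), it is stable under $D$ and under dilations by $\Gamma$. Equation (1) says that
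$$[a[f],b]=\sum_{\alpha,\beta,i,j}D^{(i)}(f^\alpha)\,D^j\big((a_{(\alpha,\beta,i,j)}b)^\beta\big).\tag{7}$$
For all $u,v\in C$ we also have, using (6),
$$[(Du)[f],v]=-[u[Df],v],\qquad [u[f],Dv]=D[u[f],v],\tag{8}$$
$$[u^\alpha[f],v^\beta]=\chi(\alpha)^{-1}\,[u[f^{1/\alpha}],v]^\beta.\tag{9}$$
Starting from (7), these rules give for every $u,v\in C$ a finite expansion
$$[u[f],v]=\sum_{\alpha,i}D^{(i)}(f^\alpha)\;u_{\alpha,i}v,\qquad u_{\alpha,i}v\in C.\tag{10}$$
Its coefficients are unique by Lemma 1. Define $[u_\lambda v]$ to be the symbol of (10), so that $u_iv=u_{1,i}v$.

**Proposition 2.** *With $\partial=D$, the space $C$ is a Lie conformal algebra. Moreover,*
$$(u^\alpha)_i(v^\beta)=\chi(\alpha)^{-1}\chi(\beta)^{-i}\,(u_{\alpha/\beta,i}v)^\beta.\tag{11}$$

*Proof.* The symbols of (8) are the first two axioms in (4). The symbol of (9) is (11).

For skew-symmetry, (10) and (6) give
$$-[u[f],v][g]=[v[g],u][f]=\sum_{\alpha,i}\chi(\alpha)^{-1}\Big((-D)^{(i)}(f\cdot v_{\alpha,i}u)\Big)^{1/\alpha}[g].$$
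Since $g$ is arbitrary, we may remove $[g]$ from both ends. Only $\alpha=1$ contributes to the symbol, and we obtain $-[u_\lambda v]=[v_{-\lambda-D}u]$.

For the last axiom, (10) gives
$$[u[f],[v[g],c]]=\sum D^{(i)}(f^\alpha)\,D^{(j)}(g^\beta)\;u_{\alpha,i}(v_{\beta,j}c),$$
$$[[u[f],v[g]],c]=\sum D^{(j)}\Big(\big(g\,D^{(i)}(f^\alpha)\big)^\beta\Big)\;(u_{\alpha,i}v)_{\beta,j}c.$$
In each sum, $f$ and $g$ are both undilated exactly when $\alpha=\beta=1$. The first symbol is therefore $[u_\lambda[v_\mu c]]$. By the Leibniz rule, the second is $[[u_\lambda v]_{\lambda+\mu}c]$. So the last axiom in (4) is the symbol of the Jacobi identity
$$[u[f],[v[g],c]]-[v[g],[u[f],c]]=[[u[f],v[g]],c].\qquad∎$$

The cases $\beta=\alpha$ and $\beta=1$ of (11) give, respectively,
$$(u_iv)^\alpha=\chi(\alpha)^{i+1}(u^\alpha)_i(v^\alpha),\tag{12}$$
$$[u[f],v]=\sum_{\alpha,i}\chi(\alpha)\,D^{(i)}(f^\alpha)\,(u^\alpha)_iv.\tag{13}$$
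For fixed $u,v$, only finitely many $(u^\alpha)_iv$ are nonzero.

## 3. Proofs of Theorem A and Theorem B(I)

### Theorem A(I)

Let $P$ be the free $\mathbb C[\partial]$-module on symbols $e_{a,\alpha}$. Map it onto $C$ by $e_{a,\alpha}\mapsto a^\alpha$. The kernel $N$ consists of the relations (2).

Identify $\bar{\mathfrak g}^\zeta$ with $P\otimes_{\mathbb C[\partial]}\mathcal O$ by $\bar a^{\alpha,\zeta}(m)=e_{a,\alpha}\otimes z^m$. For $p\in P$, replacing $p$ by $\partial p$ applies $w^\zeta\partial_w$ to the series $\sum_m(p\otimes z^m)w^{-m+\zeta-1}$. Hence $\bar{\mathfrak g}_0^\zeta$ is the image of $N\otimes\mathcal O$. By right exactness of the tensor product, it is the kernel of the surjection
$$\bar{\mathfrak g}^\zeta\to L_\zeta,\qquad \bar a^{\alpha,\zeta}(m)\mapsto a^\alpha\otimes z^m.$$

This surjection is multiplicative. Indeed, (7), (11) and (6) give
$$(a^\alpha)_i(b^\beta)=\alpha^{\epsilon-1}\sum_{\gamma,j}\beta^{(i+j)(\epsilon-1)}D^j\big((a_{(\alpha/\beta,\gamma,i,j)}b)^{\gamma\beta}\big).$$
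So applying $\operatorname{Res}_z\operatorname{Res}_w(zw)^{-\zeta}f(z)g(w)$ to (3) and mapping to $L_\zeta$ gives exactly (5), with $u=a^\alpha$ and $v=b^\beta$. Thus $\bar{\mathfrak g}^\zeta_0$ is a two-sided ideal, and $\mathfrak g^\zeta=L_\zeta$ is a Lie algebra. ∎

### Theorem A(II)

Put $s_\alpha(u\otimes f)=\chi(\alpha)\,u^\alpha\otimes f^\alpha$. By (6), this is a well-defined action of $\Gamma$ on $L_\epsilon$. It preserves the bracket: by (12) and (6), the $i$-th term of $[s_\alpha(u\otimes f),s_\alpha(v\otimes g)]$ is
$$\chi(\alpha)^{2-(i+1)+i}\,(u_iv)^\alpha\otimes(gD^{(i)}f)^\alpha=s_\alpha(u_iv\otimes gD^{(i)}f).$$

We have $s_{1/\gamma}\,a^{\alpha,\epsilon}(m)=\gamma^{-m+\epsilon-1}a^{\alpha/\gamma,\epsilon}(m)$. So the objects in the theorem are
$$[\xi,\eta]_\Gamma=\sum_\alpha[s_\alpha\xi,\eta],\qquad \mathfrak g^\epsilon_\Gamma=\operatorname{span}\{s_\alpha\xi-\xi\}.$$
The sum is finite by the remark after (13). Reindexing it gives
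$$[s_\beta\xi,\eta]_\Gamma=[\xi,\eta]_\Gamma,\qquad [\xi,s_\beta\eta]_\Gamma=s_\beta[\xi,\eta]_\Gamma.$$
Hence $\mathfrak g^\epsilon_\Gamma$ is a two-sided ideal.

The bracket on the quotient is skew because $[s_\alpha\xi,\eta]=-s_\alpha[s_{1/\alpha}\eta,\xi]$. The operator $[\xi,\cdot\,]_\Gamma$ is a derivation of $[\cdot,\cdot]$ that commutes with every $s_\beta$. It is therefore a derivation of $[\cdot,\cdot]_\Gamma$, which is the Jacobi identity.

Let $\mathfrak h$ be a Lie algebra. Call a linear map $\rho:C\to\mathfrak h[[z^{\pm1}]]$ a **realization** if it commutes with $D$ and with dilations by $\Gamma$, and satisfies
$$[\rho(u)[f],\rho(v)]=\sum_{\alpha,i}\chi(\alpha)\,D^{(i)}(f^\alpha)\,\rho\big((u^\alpha)_iv\big).\tag{14}$$
A realization gives a Lie homomorphism
$$\hat\rho:\mathfrak g^\epsilon[\Gamma]\to\mathfrak h,\qquad u\otimes f\mapsto\rho(u)[f].$$
Indeed, $\hat\rho$ is well defined by (6), and applying $[g]$ to (14) shows that it preserves brackets. By (13), the inclusion $C\subset\mathfrak g[[z^{\pm1}]]$ is a realization. Its homomorphism is $\varphi$, which is onto because the $a(m)$ span $\mathfrak g$.

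Finally, dividing by $\mathfrak g^\epsilon_\Gamma$ amounts to imposing $a^{\alpha,\epsilon}(z)=a^{1,\epsilon}(\alpha z)$. Use these equations to eliminate the generators with $\alpha\ne1$. Then $\mathfrak g^\epsilon[\Gamma]$ is the vector space presented by the generators $a^{1,\epsilon}(m)$ and the coefficients of the relations (2), and $\varphi$ sends $a^{1,\epsilon}(m)$ to $a(m)$. So $\varphi$ is injective exactly when $\mathfrak g$ is maximal. ∎

### Theorem B(I)

We have $\mathfrak g^0=L_0$. Since $d_0$ preserves $\mathbb C[z]$, we also have $\mathfrak g^0_+=L_0^+$. Thus $V:=V_{\mathfrak g^0}$ is the vertex algebra $V(C)$. The vector $a^{\alpha,0}$ is $a^\alpha\in C$, and it has the required vertex operator.

For $c\in\mathbb C^\times$, let $V^{[c]}$ be $V$ with the vertex operators $Y(\cdot,cx)$. This is a vertex algebra with translation operator $cT$. By (6) and (12), the map $u\mapsto u^{1/\alpha}$ is a conformal homomorphism $C\to V^{[\chi(\alpha)]}$. It extends to a vertex algebra homomorphism $R_\alpha:V\to V^{[\chi(\alpha)]}$. Uniqueness of extensions gives $R_\alpha R_\beta=R_{\alpha\beta}$ and $R_1=\mathrm{id}$. This is the required structure.

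In any structure as in the theorem, the vectors $a^{\alpha,0}$ generate $V$. Their vertex operators and their images under $R$ therefore determine $Y$ and $R$. ∎

## 4. Quasi-local fields

Fix a vector space $W$. Put
$$\mathcal E_n=\operatorname{Hom}\big(W,W((z_1,\dots,z_n))\big),$$
where the double parentheses mean that the exponents of all variables are bounded below. Elements of $\mathcal E=\operatorname{Hom}(W,W((z)))$ are called *fields*.

Write $D_k$ for $D$ acting on $z_k$. For $F\in\mathcal E_2$, Taylor's formula reads
$$F(z_x,z_y)=\big(e^{xD_1+yD_2}F\big)\big|_{z_1=z_2=z}\in\mathcal E[[x,y]],\tag{15}$$
and similarly for $\mathcal E_3$.

We have $z_x-z_y=(x-y)(z^\epsilon+\text{higher terms in }x,y)$. For $\alpha\ne1$, the series $z_x/z_y-\alpha$ is a unit of $\mathcal O[[x,y]]$. So if an admissible $q$ vanishes to order $k$ at $1$, then
$$q(z_x/z_y)=(x-y)^k\cdot(\text{a unit of }\mathcal O[[x,y]]).\tag{16}$$

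Let $\mathcal F$ be the space of $F\in(\operatorname{End}W)[[z_1^{\pm1},z_2^{\pm1}]]$ such that $qF:=q(z_1/z_2)F$ lies in $\mathcal E_2$ for some admissible $q$. Define
$$\operatorname{ev}_xF=q(z_x/z)^{-1}\,(qF)(z_x,z)\in\mathcal E((x)).$$
Comparing two choices of $q$ with their product shows that this is independent of $q$. The map $\operatorname{ev}_x$ is linear, and $\operatorname{ev}_x(pF)=p(z_x,z)\operatorname{ev}_xF$ for every Laurent polynomial $p(z_1,z_2)$.

For fields $A,B$ with $A(z_1)B(z_2)\in\mathcal F$, define, following [L4],
$$Y_{\mathcal E}(A,x)B=\sum_nA_nB\,x^{-n-1}=\operatorname{ev}_x\big(A(z_1)B(z_2)\big).$$
By (6) we have $(z_x)^\alpha=\alpha\,z_{x/\chi(\alpha)}$, and hence
$$(A_nB)^\alpha=\chi(\alpha)^{n+1}(A^\alpha)_n(B^\alpha).\tag{17}$$

Call $A$ and $B$ *quasi-local* if $q(z_1/z_2)[A(z_1),B(z_2)]=0$ for some admissible $q$. Since $\Gamma$ is a group, this condition is symmetric and survives dilating either field by an element of $\Gamma$. It implies $q(z_1/z_2)A(z_1)B(z_2)\in\mathcal E_2$, because either field can be placed on the right.

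**Lemma 3.** *If $A$ and $B$ are quasi-local, then almost all $(A^\alpha)_iB$ with $\alpha\in\Gamma$, $i\ge0$ vanish, and*
$$[A[f],B]=\sum_{\alpha,i}\chi(\alpha)\,D^{(i)}(f^\alpha)\,(A^\alpha)_iB.$$

*Proof.* Choose a nonconstant admissible $q$ for the pair. If $q(\alpha)\ne0$, then $Y_{\mathcal E}(A^\alpha,x)B$ has no negative powers of $x$, by (16). This proves the first claim.

Fix $\xi\in W$ and put $F=q(t/z)A(t)B(z)\xi\in W((t,z))$. Consider the fraction
$$H(t,z)=t^{-\epsilon}f(t)\,F(t,z)/q(t/z).$$
Multiplication by $q(t/z)$ is invertible on $W((t))((z))$ and on $W((z))((t))$. So the expansions of $H$ in these two spaces are
$$H_+=t^{-\epsilon}f(t)A(t)B(z)\xi,\qquad H_-=t^{-\epsilon}f(t)B(z)A(t)\xi.$$
The residue theorem gives
$$[A[f],B(z)]\xi=\operatorname{Res}_t(H_+-H_-)=\sum_\alpha\operatorname{Res}_yH(\alpha z+y,z).$$
To verify the second equality formally, use partial fractions to reduce to $H=G(t,z)(t-\beta z)^{-k-1}$ with $G\in W((t,z))$ and $k\ge0$. Both sides are then $(\partial_t^{(k)}G)(\beta z,z)$.

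In the term indexed by $\alpha$, make the invertible change of variable $y=\alpha(z_x-z)$. Since $dy=\alpha(z_x)^\epsilon\,dx$, that term becomes
$$\chi(\alpha)\operatorname{Res}_x\,f(\alpha z_x)\frac{F(\alpha z_x,z)}{q(\alpha z_x/z)}=\chi(\alpha)\operatorname{Res}_x\,(e^{xD}f^\alpha)\,\big(Y_{\mathcal E}(A^\alpha,x)B\big)\xi.$$
Expanding the exponential proves the formula. ∎

**Lemma 4.** *Let $M\subset\mathcal E$ be maximal among sets in which any two fields, equal or not, are quasi-local. Then $M$ is a subspace stable under dilations by $\Gamma$, and $(M,Y_{\mathcal E},1_W)$ is a vertex algebra with $T=D$.*

*Proof.* Let $A,B,X$ be any fields such that the pairs $(A,B)$, $(A,X)$ and $(B,X)$ are quasi-local. Choose an admissible $q$ for the first pair and a common admissible $r$ for the other two. Put
$$Q=q(z_1/z_2)\,r(z_1/z_3)\,r(z_2/z_3),\qquad G=Q\,A(z_1)B(z_2)X(z_3).$$
The series $G$ is independent of the order of the three fields. In particular, $G\in\mathcal E_3$.

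Put $H=Y_{\mathcal E}(B,y)X\in\mathcal E((y))$. Write $G$ with $A$ on the left, and again with $A$ on the right. Substituting $z_2=z_y$ and $z_3=z$ in each coefficient of $z_1$ gives
$$Q(z_1,z_y,z)\,A(z_1)H(z)=G(z_1,z_y,z)=Q(z_1,z_y,z)\,H(z)A(z_1).\tag{18}$$

*Closure.* The lowest nonzero $y$-coefficient of $Q(z_1,z_y,z)$ is $q(z_1/z)r(z_1/z)$ times a nonzero monomial in $z$. By (18) and induction on the power of $y$, each $y$-coefficient of $[A(z_1),H(z)]$ is killed by a power of $q(z_1/z)r(z_1/z)$. Thus $A$ is quasi-local with every $B_nX$.

Now let $B,X\in M$. Then $B_nX$ is quasi-local with every element of $M$, including $B$ and $X$. Taking $A=B_nX$ shows that it is quasi-local with itself. By maximality, $B_nX\in M$. Maximality also shows that $M$ contains $1_W$ and is closed under linear combinations and dilations.

*Locality.* By the closure argument, each $y$-coefficient of $A(z_1)H(z)$ lies in $\mathcal F$. So we may apply $\operatorname{ev}_x$ coefficientwise to the first equality in (18). This gives
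$$Q(z_x,z_y,z)\,Y_{\mathcal E}(A,x)Y_{\mathcal E}(B,y)X=G(z_x,z_y,z)$$
in $\mathcal E((x))((y))$. By (16), $Q(z_x,z_y,z)=(x-y)^k(xy)^lU$ for a unit $U$ of $\mathcal O[[x,y]]$, where $k$ depends only on $q$. Hence
$$(x-y)^k\,Y_{\mathcal E}(A,x)Y_{\mathcal E}(B,y)X=(xy)^{-l}U^{-1}G(z_x,z_y,z).$$
Substituting in the other order, $z_1=z_x$ first, gives the same expression for $(x-y)^kY_{\mathcal E}(B,y)Y_{\mathcal E}(A,x)X$. Since $k$ is independent of $X$, locality follows.

*Vacuum and translation.* By (15), $Y_{\mathcal E}(1_W,x)=\mathrm{id}$ and $Y_{\mathcal E}(A,x)1_W=e^{xD}A$. In particular, $DM\subset M$. Also by (15),
$$(D-\partial_x)\operatorname{ev}_xF=\operatorname{ev}_x(D_2F)\qquad\text{for }F\in\mathcal E_2.$$
Now take $F=A(z_1)B(z_2)$ with $A,B\in M$. The last identity holds for $qF$ and for $q(z_1/z_2)1_W$. Using the Leibniz rule and cancelling $q(z_x/z)$, we find that it holds for $F$. This says that $[D,Y_{\mathcal E}(A,x)]B=\partial_xY_{\mathcal E}(A,x)B$. ∎

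## 5. Proof of Theorem B(II)

Write $\pi(v)=Y_W(v,z)$. By definition, an equivariant quasi module structure on $W$ is a linear map $\pi:V\to\mathcal E$ such that all products $\pi(u)_n\pi(v)$ are defined and
$$\pi(\mathbf 1)=1_W,\qquad \pi(u_nv)=\pi(u)_n\pi(v),\qquad \pi(R_\alpha v)=\pi(v)^{1/\alpha}.\tag{19}$$

**Proposition 5.** *Restriction to $C$ is a bijection from the equivariant quasi module structures on $W$ to the realizations $C\to(\operatorname{End}W)[[z^{\pm1}]]$ with image in $\mathcal E$.*

*Proof.* *Every such realization $\rho$ extends uniquely.* By (14) and Lemma 1, any two fields in $\rho(C)$ are quasi-local. By Zorn's lemma, $\rho(C)$ lies in some $M$ as in Lemma 4.

Equation (14) and Lemma 3 give two expansions of $[\rho(u)[f],\rho(v)]$. Comparing their symbols gives $\rho(u_iv)=\rho(u)_i\rho(v)$ for $i\ge0$. So $\rho:C\to M$ is a conformal homomorphism, and it extends to a vertex algebra homomorphism $\pi:V\to M$.

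By Theorem B(I) and (17), the maps $v\mapsto\pi(R_\alpha v)$ and $v\mapsto\pi(v)^{1/\alpha}$ are both homomorphisms $V\to M^{[\chi(\alpha)]}$. They agree on $C$, so they are equal. This proves (19). The extension is unique because $C$ generates $V$.

*Every $\pi$ satisfying (19) restricts to a realization.* On $C$, the map $\pi$ commutes with dilations by (19). Applying $\pi$ to $Tu=u_{-2}\mathbf 1$ gives $\pi T=D\pi$. It remains to show that $A=\pi(u)$ and $B=\pi(v)$ are quasi-local, since Lemma 3 and (19) then give (14).

Choose an admissible $q$ such that
$$F=q(z_1/z_2)A(z_1)B(z_2)\quad\text{and}\quad G=q(z_1/z_2)B(z_2)A(z_1)$$
both lie in $\mathcal E_2$. Skew-symmetry in $V$ gives $Y_{\mathcal E}(A,x)B=e^{xD}Y_{\mathcal E}(B,-x)A$. Multiplying by $q(z_x/z)$ and using (15), we get
$$F(z_x,z)=e^{xD}\Big(q(z/z_{-x})\,Y_{\mathcal E}(B,-x)A\Big)=e^{xD}\big(G(z,z_{-x})\big)=G(z_x,z).$$
Thus every $D_1^n(F-G)$ vanishes at $z_1=z_2$. For $\xi\in W$, each homogeneous component of $(F-G)\xi$ is therefore a Laurent polynomial vanishing to infinite order at $z_1=z_2$. Such a polynomial is zero, so $F=G$. ∎

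We can now prove Theorem B(II). Let $W$ be a restricted $\mathfrak g$-module. By (13), letting $C\subset\mathfrak g[[z^{\pm1}]]$ act on $W$ gives a realization, and its image lies in $\mathcal E$. Proposition 5 extends it to an equivariant quasi module structure with $Y_W(a^{\alpha,0},z)=a(\alpha z)$. This structure is unique by (19), since the $a^{\alpha,0}$ generate $V$.

Conversely, an equivariant quasi module gives a realization $\rho=\pi|_C$, and hence a representation $\hat\rho$ of $\mathfrak g^\epsilon[\Gamma]$ on $W$. If $\mathfrak g$ is maximal, then $\hat\rho\circ\varphi^{-1}$ is a representation of $\mathfrak g$, by Theorem A(II). In it, $a(m)$ acts as $\pi(a)[z^m]$. Thus $a(z)$ acts as $Y_W(a^{1,0},z)$, and the module is restricted. ∎

For maximal $\mathfrak g$, the two constructions are mutually inverse. They also preserve morphisms, because a linear map that intertwines $A,B$ with $A',B'$ intertwines $A_nB$ with $A'_nB'$, as one sees by using a common $q$. So the two module categories are isomorphic.
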